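# A short proof of the Fu–Lin theorem on generalized Lamé equations with singularities at the half periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu and Lin determined the monodromy of the generalized Lamé equation with four apparent singularities at the half periods. They proved that on a rectangular torus it is unitarizable only when all its parameters vanish. We show that one explicit first-order substitution turns the classical Lamé equation of index one into this equation. This gives a short, self-contained proof of their theorem, including the conditional stability sets, the monodromy data and the spectral curve.

## 1. Introduction

### The equation

Let $\operatorname{Im}\tau>0$, $\Lambda=\mathbb Z+\mathbb Z\tau$, $E=\mathbb C/\Lambda$ and $(\omega_0,\omega_1,\omega_2,\omega_3)=(0,1,\tau,1+\tau)$. Let $\wp,\zeta,\sigma$ be the Weierstrass functions of $\Lambda$. Put $\eta_k=\zeta(z+\omega_k)-\zeta(z)$ and, for $k\ne0$, $e_k=\wp(\omega_k/2)$. We call every point of $\frac12\Lambda$ a half period. Consider

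$$
y''=\Big(\frac34\sum_{k=0}^3\wp\big(z-\tfrac{\omega_k}2\big)+\sum_{k=0}^3T_k\,\zeta\big(z-\tfrac{\omega_k}2\big)+B\Big)y,\qquad \sum_{k=0}^3T_k=0 .
$$

The equation is *apparent* if its solutions have no logarithmic singularities.

We first put the apparent equations in normal form. The functions $Z_k(z)=\zeta(z-\omega_k/2)+\eta_k/2$ are odd, and the potential equals
$$3\wp(2z)+\sum T_kZ_k(z)+C,\qquad C=B-\tfrac12\sum T_k\eta_k .$$
An odd elliptic function is odd about every half period. So, with $x=z-\omega_k/2$, the potential is $\frac34x^{-2}+T_kx^{-1}+C+O(x)$, and the local exponents are $-\frac12$ and $\frac32$. Substituting $y=x^{-1/2}(1+c_1x+\cdots)$ gives $c_1=-T_k$ and the single obstruction $C=T_k^2$.

Thus the equation is apparent exactly when $T_k^2=C$ for all $k$. Since $\sum T_k=0$, this means that $T_k=\varepsilon_kT$ and $C=T^2$ for some $T\in\mathbb C$ and $\ell\in\{1,2,3\}$, where $\varepsilon_0=\varepsilon_\ell=1$ and the other two $\varepsilon_k$ are $-1$. The apparent equations therefore form three families, which meet at $T=0$:

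$$
\mathcal L_\ell(T):\qquad y''=\big(3\wp(2z)+2Th(z)+T^2\big)\,y,\qquad h=\tfrac12\sum_{k=0}^3\varepsilon_kZ_k .
$$

Here $T=T_0$ is the parameter used in [FL1]. By Liouville's theorem, $h$ is the unique odd elliptic function whose poles are simple, lie at the points $\omega_k/2$, and have residues $\varepsilon_k/2$.

The local monodromy at each half period is $-I$. Fix $z_0$ such that the lines $z_0+\mathbb R\omega_m$, $m=1,2$, contain no half period. Let $M_m$ be the monodromy along the segment $[z_0,z_0+\omega_m]$. The equation is *completely reducible* if $M_1,M_2$ are simultaneously diagonalizable. It is *unitarizable* if they are simultaneously conjugate to unitary matrices. The *spectral polynomial* and the *conditional stability sets* are

$$
Q_\ell(T)=16\prod_{k\in\{1,2,3\}\setminus\{\ell\}}(T^2+e_\ell-e_k),\qquad 
S_m=\big\{T\in\mathbb C:\tfrac12\operatorname{tr}M_m\in[-1,1]\big\}.
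$$

**Theorem 1** (Fu–Lin [FL1]). *Let $\ell\in\{1,2,3\}$.*

*(a) For every $\tau$, the equation $\mathcal L_\ell(T)$ is completely reducible if and only if $Q_\ell(T)\neq0$. Both $M_1$ and $M_2$ lie in $\{\pm I\}$ if and only if $T=0$, and then $M_1=M_2=-I$.*

*(b) Let $\tau\in i\mathbb R_{>0}$. Then*
$$
\begin{aligned}
S_1&=\{T:\ T^2+e_\ell\in(-\infty,e_2]\cup[e_3,e_1]\},\\
S_2&=\{T:\ T^2+e_\ell\in[e_2,e_3]\cup[e_1,\infty)\},
\end{aligned}
$$
*and $S_1\cap S_2=\{0\}\cup\{T:Q_\ell(T)=0\}$. The equation $\mathcal L_\ell(T)$ is unitarizable if and only if $T=0$.*

### Previous proofs

The proof in [FL1] determines the elliptic solutions of the third-order symmetric-square equation, classifies the zero sets of Hermite–Halphen solutions, and constructs Baker–Akhiezer functions. It then finds the endpoints and the asymptotics of $S_m$, and recovers these sets by a topological argument about arcs.

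The companion paper [FL2] gives a second route to the unitarity statement. It builds on [FL1], classifies the critical points of a two-variable Green function, and applies the nonexistence of solutions of $\Delta u+e^u=8\pi\delta_0$ on rectangular tori (see [LW]). These are the only proofs I know.

### What is new

We replace those arguments by the following identity. Put
$$
p(z)=\zeta\big(z-\tfrac{\omega_\ell}2\big)-\zeta(z)+\tfrac{\eta_\ell}2,\qquad 
\kappa_m=\begin{cases}-1,&m=\ell,\\ \phantom{-}1,&m\neq\ell.\end{cases}
$$

**Theorem 2.** *For every $\tau$ and every $T\neq0$, the map*
$$
\psi\longmapsto y=p^{-1/2}\big(\psi'+(T-p)\psi\big)
$$
*is an isomorphism from the solution space of the Lamé equation*
$$
\psi''=\big(2\wp(z)+e_\ell+T^2\big)\psi \tag{1}
$$
*onto that of $\mathcal L_\ell(T)$. If $N_1,N_2$ are the monodromy matrices of (1), then $M_m=\kappa_mN_m$ in corresponding bases.*

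To my knowledge, Theorem 2 and the resulting proof of Theorem 1 are new. The tools are classical:

- Hermite's solution of (1) [WW, Ch. XXIII].
- The Darboux–Miura passage from a Schrödinger equation to a Dirac system. See [PW] for a recent use with Lamé's equation.
- The reflection and maximum-principle argument familiar from the Green function of a rectangular torus (cf. [CLW]).

For a different family, with singularities at $0$ and one pair of opposite points, a monodromy equivalence with Lamé equations was found by Kuo, Liang and Wu [KLW] and by Kuo and Liang [KL]. In [KL] a Darboux-type operator is obtained after the monodromy theory has been developed. Here the operator comes first, and the monodromy is read off from it.

The proofs of Theorems 1 and 2 assume only basic complex analysis and textbook properties of the Weierstrass functions [WW, Ch. XX]. In particular, we prove everything we need about Lamé's equation.

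## 2. Proof of Theorem 2

**Step 1: Hermite's solutions.** For $b\notin\Lambda$ put
$$
\psi_b(z)=e^{\zeta(b)z}\,\frac{\sigma(z-b)}{\sigma(z)},\qquad p_b=\frac{\psi_b'}{\psi_b}=\zeta(z-b)-\zeta(z)+\zeta(b).
$$
We have $p_b'=\wp(z)-\wp(z-b)$, and the addition theorem says that $p_b^2=\wp(z-b)+\wp(z)+\wp(b)$. Hence
$$
\psi_b''/\psi_b=p_b'+p_b^2=2\wp(z)+\wp(b). \tag{2}
$$
Since $p=p_{\omega_\ell/2}$, equation (1) reads $\psi''=(p'+p^2+T^2)\psi$.

**Step 2: two identities.** We claim that
$$
p'=-2hp,\qquad p^2+h^2+h'=3\wp(2z). \tag{3}
$$
The function $p$ is odd and elliptic, with simple poles at $0$ and $\omega_\ell/2$ only. Its two zeros are therefore the other two half periods. So $-p'/(2p)$ has the properties that characterize $h$, which proves the first identity.

Let $x=z-\omega_k/2$. At a pole of $p$ we have $p=\pm\frac1x+O(x)$ and $h=\frac1{2x}+O(x)$, so $p^2+h^2+h'=\frac34x^{-2}+O(1)$. At a zero of $p$ we have $h=-\frac1{2x}+\alpha x+O(x^3)$ for some $\alpha$, so $p^2+h^2+h'=\frac34x^{-2}+O(x^2)$. Thus $p^2+h^2+h'-3\wp(2z)$ is an entire elliptic function with a zero, and it vanishes identically.

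**Step 3: the substitution.** Let $\psi$ solve (1), and put $\varphi=\psi'-p\psi$. Step 1 gives $\varphi'=T^2\psi-p\varphi$. Hence $u=T\psi+\varphi$ and $v=T\psi-\varphi$ satisfy
$$
u'=Tu+pv,\qquad v'=pu-Tv. \tag{4}
$$
For any solution of (4), with any $T\in\mathbb C$,
$$
u''=(T^2+p^2)u+p'v=(T^2+p^2)u-2h\,(u'-Tu).
$$
Since $(p^{-1/2})'=hp^{-1/2}$, the function $y=p^{-1/2}u$ satisfies
$$
y''=p^{-1/2}\big(u''+2hu'+(h^2+h')u\big)=\big(p^2+h^2+h'+2Th+T^2\big)y .
$$
By (3), this is $\mathcal L_\ell(T)$.

If $y\equiv0$, then $u\equiv0$, so $v\equiv0$ by (4), and $2T\psi=u+v\equiv0$. For $T\ne0$ the map is therefore injective, and hence an isomorphism of two-dimensional spaces.

**Step 4: the signs.** The operator $\psi\mapsto u$ has elliptic coefficients, so it commutes with translation by periods. Along $[z_0,z_0+\omega_m]$ the factor $p^{-1/2}$ is multiplied by $e^{J}$, where $J=\int_{z_0}^{z_0+\omega_m}h\,dz$. It remains to show that $e^J=\kappa_m$.

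Since $h$ is odd and periodic, the same integral starting from $-z_0$ equals $-J$. So $2J$ is $\pm2\pi i$ times the sum of the residues of $h$ between the two corresponding circles on the cylinder $\mathbb C/\mathbb Z\omega_m$.

The poles come in pairs $\{w,w+\omega_m/2\}$. The region between the circles contains the pair $\{0,\omega_m/2\}$ and equally many pairs on either side, so it contains an odd number of pairs. Each pair has residue sum $\pm1$ if $m=\ell$, and $0$ otherwise. Hence $e^J=\kappa_m$. ∎

## 3. Proof of Theorem 1

By the quasi-periodicity of $\sigma$,
$$
\psi_b(z+\omega_m)=e^{\theta_m(b)}\psi_b(z),\qquad \theta_m(b)=\omega_m\zeta(b)-\eta_mb .
$$
Legendre's relation $\tau\eta_1-\eta_2=2\pi i$ shows that $e^{\theta_m}$ is $\Lambda$-periodic. It also shows that, for $k\in\{1,2,3\}$, the value $e^{\theta_m(\omega_k/2)}$ is $1$ if $k=m$ and $-1$ otherwise.

Given $T$, choose $b$ with
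$$
\wp(b)=T^2+e_\ell .
$$
Then $b$ is a half period if and only if $T\,Q_\ell(T)=0$. Also $Q_\ell(0)\ne0$, because the $e_k$ are distinct.

### Part (a)

*Case 1: $T\,Q_\ell(T)\ne0$.* By (2), $\psi_b$ and $\psi_{-b}$ solve (1). They have different zeros, so they are independent. Theorem 2 gives
$$
M_m=\kappa_m\begin{pmatrix}e^{\theta_m(b)}&0\\0&e^{-\theta_m(b)}\end{pmatrix}. \tag{5}
$$
These matrices are not both scalar, since otherwise $\psi_b/\psi_{-b}$ would be an elliptic function with a single simple pole.

*Case 2: $Q_\ell(T)=0$.* We may take $b=\omega_k/2$ with $k\neq\ell$. Differentiate $\psi_b''=(2\wp(z)+\wp(b))\psi_b$ with respect to $b$. Since $\wp'(\omega_k/2)=0$, a second solution of (1) is
$$
-\partial_b\psi_b=\big(e_kz+\zeta(z-b)\big)\psi_b .
$$
Theorem 2 gives
$$
M_m=\kappa_me^{\theta_m(b)}\begin{pmatrix}1&0\\ \chi_m&1\end{pmatrix},\qquad \chi_m=\eta_m+e_k\omega_m, \tag{6}
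$$
where $e^{\theta_m(b)}=\pm1$. As $\tau\chi_1-\chi_2=2\pi i$, at least one $M_m$ is not diagonalizable.

*Case 3: $T=0$.* Put $g=\psi_{\omega_\ell/2}$, so that $g'=pg$. System (4) has the solutions $(u,v)=(g,g)$ and $(1/g,-1/g)$. By Step 3, $p^{-1/2}g$ and $p^{-1/2}/g$ form a basis of solutions of $\mathcal L_\ell(0)$. Along $\omega_m$, the multiplier of $p^{-1/2}$ is $\kappa_m$ and that of $g^{\pm1}$ is $-\kappa_m$. Hence $M_1=M_2=-I$, and (5) holds in this case too.

This proves (a).

### Part (b)

In all three cases $\frac12\operatorname{tr}M_m=\kappa_m\cosh\theta_m(b)$. Therefore
$$
T\in S_m\iff \operatorname{Re}\theta_m(b)=0. \tag{7}
$$

**Lemma 3.** *Let $\tau\in i\mathbb R_{>0}$, and let $b=x_1+x_2\tau\notin\Lambda$ with $x_1,x_2$ real. Then $\operatorname{Re}\theta_m(b)=0$ if and only if $x_m\in\frac12\mathbb Z$.*

*Proof.* The function $U=\operatorname{Re}\theta_m$ is well defined and harmonic on $E\setminus\{0\}$. Since $\zeta(\bar b)=\overline{\zeta(b)}$, the number $\eta_1$ is real and $\eta_2$ is purely imaginary. Hence
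$$\theta_1(-\bar b)=-\overline{\theta_1(b)},\qquad \theta_2(\bar b)=-\overline{\theta_2(b)} .$$
So $U$ is odd under the reflection $x_m\mapsto-x_m$. It therefore vanishes, away from $0$, on the fixed circles $x_m=0$ and $x_m=\frac12$.

These circles bound the annulus $A=\{0<x_m<\frac12\}\subset E$. Near $0$,
$$
U(b)=\operatorname{Re}\frac{\omega_m}{b}+O(|b|)=\frac{|\omega_m|^2x_m}{|b|^2}+O(|b|).
$$
Thus $U$ is nonconstant on $A$ and has $\liminf U\ge0$ at every boundary point of $A$, including $0$. By the maximum principle, $U>0$ on $A$. By reflection, $U<0$ on the other annulus. ∎

Along the boundary of the rectangle with vertices $0,\frac12,\frac{1+\tau}2,\frac\tau2$, the function $\wp$ is real and decreases from $+\infty$ through $e_1,e_3,e_2$ to $-\infty$. So $\wp$ maps the lines $x_1\in\frac12\mathbb Z$ onto $(-\infty,e_2]\cup[e_3,e_1]$, and the lines $x_2\in\frac12\mathbb Z$ onto $[e_2,e_3]\cup[e_1,\infty)$. Together with (7) and Lemma 3, this gives the formulas for $S_1$ and $S_2$. Moreover, $T\in S_1\cap S_2$ if and only if $b$ is a half period, that is, $T\,Q_\ell(T)=0$.

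If $\mathcal L_\ell(T)$ is unitarizable, then $T\in S_1\cap S_2$ and both $M_m$ are diagonalizable. Case 2 excludes $Q_\ell(T)=0$, so $T=0$. Conversely, for $T=0$ the matrices $M_1=M_2=-I$ are unitary. ∎

## 4. The remaining results of Fu and Lin

The other theorems in the introduction of [FL1] follow from the same formulas. In this section $\tau$ is arbitrary.

Let $j\in\{1,2,3\}\setminus\{\ell\}$. The characterization of $h$ by oddness and residues gives
$$
h(a)=\zeta(a)+\zeta\big(a-\tfrac{\omega_\ell}2\big)-\zeta(2a)+\tfrac{\eta_\ell}2,
$$
$$
h\big(a+\tfrac{\omega_\ell}2\big)=h(a),\qquad h\big(\tfrac{\omega_j}2-a\big)=h(a).
$$
So $h$ is the map called $T^{(\ell)}$ in [FL1]. It is defined on the curve $Y_\ell$ of unordered pairs $\{a,a-\omega_\ell/2\}\subset E$ with $a$ not a half period.

Since $h$ is odd and has period $\omega_\ell/2$, it vanishes at $\omega_\ell/4$. Comparing principal parts and values at $\omega_\ell/4$, and then differentiating, we get
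$$
h(a)^2=\wp(2a)-e_\ell,\qquad \big(2h'(a)\big)^2=Q_\ell\big(h(a)\big). \tag{8}
$$

**Corollary 4** ([FL1, Theorem 1.3]). *The map $h:Y_\ell\to\mathbb C$ is a double cover branched exactly over the zeros of $Q_\ell$, and $Y_\ell\cong\{(T,W):W^2=Q_\ell(T)\}$.*

*Proof.* The curve $Y_\ell$ is the torus $E/\langle\omega_\ell/2\rangle$ with the two simple poles of $h$ removed. So $h$ has degree two, and (8) identifies its critical values. The involution $a\mapsto\omega_j/2-a$ preserves $h$ and changes the sign of $h'$. Hence $(h,2h')$ is a holomorphic bijection onto the curve $W^2=Q_\ell(T)$. This curve is smooth because $Q_\ell$ has simple zeros. ∎

**Corollary 5** ([FL1, Theorem 1.4]). *Let $T=h(a)$. If $Q_\ell(T)\neq0$, then in a suitable basis $M_1=\operatorname{diag}(e^{-2\pi is},e^{2\pi is})$ and $M_2=\operatorname{diag}(e^{2\pi ir},e^{-2\pi ir})$, where*
$$
r+s\tau=2a-\tfrac{\omega_\ell}2-\tfrac{\omega_3}2,\qquad r\eta_1+s\eta_2=\zeta(2a)-\tfrac{\eta_\ell}2-\tfrac{\eta_3}2 .
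$$
*If $T^2=e_k-e_\ell$ with $k\ne\ell$, then the monodromy is (6), and its invariant $\mathcal C=\chi_2/\chi_1\in\mathbb C\cup\{\infty\}$ is*
$$\mathcal C=\tau-\frac{2\pi i}{\eta_1+e_k}.$$

*Proof.* By (8) we may take $b=2a$ in (5). By Legendre's relation, $-2\pi is$ and $2\pi ir$ are the values, for $m=1$ and $m=2$, of
$$
\omega_m(r\eta_1+s\eta_2)-\eta_m(r+s\tau)=\theta_m(2a)-\theta_m\big(\tfrac{\omega_\ell}2\big)-\theta_m\big(\tfrac{\omega_3}2\big).
$$
The exponential of the right side is $\kappa_me^{\theta_m(2a)}$, as (5) requires. The formula for $\mathcal C$ follows from $\tau\chi_1-\chi_2=2\pi i$. ∎

Finally, let $G$ be the Green function of $E$, with $-\Delta G=\delta_0-1/|E|$. We quote two facts from [LW], which are used only in the next corollary. First,
$$-4\pi\,\partial_zG(b)=\zeta(b)-x_1\eta_1-x_2\eta_2\qquad(b=x_1+x_2\tau,\ x_1,x_2\in\mathbb R).$$
Second, $G$ has at most one pair $\pm b$ of critical points besides the three nonzero half periods.

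**Corollary 6** ([FL2], quoted in [FL1]). *If $G$ has only three critical points, then no $\mathcal L_\ell(T)$ with $T\neq0$ is unitarizable. If $G$ has an extra pair $\pm b$, then for each $\ell$ the nonzero unitarizable parameters are exactly $T=\pm\sqrt{\wp(b)-e_\ell}$.*

*Proof.* Let $T\ne0$ and $\wp(b)=T^2+e_\ell$. By (5) and (6), $\mathcal L_\ell(T)$ is unitarizable if and only if $b$ is not a half period and $\operatorname{Re}\theta_1(b)=\operatorname{Re}\theta_2(b)=0$. Legendre's relation gives $\operatorname{Re}\theta_m(b)=-4\pi\operatorname{Re}\big(\omega_m\,\partial_zG(b)\big)$. So these two equations say that $b$ is a critical point of $G$. ∎
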